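# A short proof of the invariance principle for non-homogeneous random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiou, Mijatović and Wade proved that certain zero-drift random walks in $\mathbb R^d$, whose covariance depends asymptotically on the direction of the current position, converge to a diffusion. The coefficient of this diffusion is discontinuous at the origin, which it may visit infinitely often, and the main difficulty is uniqueness in law. We give a short proof of both uniqueness and convergence. After the first visit to the origin, the discounted occupation measure solves the adjoint equation on the punctured space. A maximum principle and the classical Harnack inequality show that such a measure is determined by its mass. The proof needs neither the Markov property of the walk nor the two structural assumptions on the covariance made in the original theorem.

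## 1. Results and background

Let $d\ge2$, and let $\sigma^2$ be a $C^\infty$ map from the unit sphere $\mathbb S^{d-1}$ to the symmetric positive-definite $d\times d$ matrices. Write $\hat x=x/|x|$ for $x\neq0$, fix any $\hat0\in\mathbb S^{d-1}$, and put
$$a(x)=\sigma^2(\hat x).$$
Then $a$ is bounded, uniformly elliptic and smooth on $\mathbb R^d_*=\mathbb R^d\setminus\{0\}$, and $a(rx)=a(x)$ for $r>0$.

**Theorem 1.** *Let $\sigma$ be a Borel $d\times d$ matrix function on $\mathbb S^{d-1}$ with $\sigma\sigma^\top=\sigma^2$. For every $x\in\mathbb R^d$, weak existence and uniqueness in law hold for*
$$dY_t=\sigma(\hat Y_t)\,dW_t,\qquad Y_0=x.\tag{1}$$
*The law $P_x$ of the solution depends neither on the square root $\sigma$ nor on $\hat 0$, and the family $(P_x)$ is strong Markov.*

Now let $(X_m)_{m\ge0}$ be an $\mathbb R^d$-valued martingale with respect to a filtration $(\mathcal F_m)$, with $X_0$ non-random. Put $\Delta_m=X_{m+1}-X_m$ and $M_m=E[\Delta_m\Delta_m^\top\mid\mathcal F_m]$. Assume that, almost surely for all $m$,
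$$E\big[|\Delta_m|^4\mid\mathcal F_m\big]\le K,\qquad \operatorname{tr}M_m\ge v,\qquad \|M_m-a(X_m)\|\le\varepsilon(|X_m|).\tag{2}$$
Here $K,v\in(0,\infty)$ are constants, and $\varepsilon:[0,\infty)\to[0,\infty)$ is non-increasing with limit $0$ at infinity.

**Theorem 2.** *Under (2), the processes $(n^{-1/2}X_{\lfloor nt\rfloor})_{t\ge0}$ converge in law to $P_0$ in the Skorokhod space $\mathcal D([0,\infty);\mathbb R^d)$.*

### Previous results

These statements contain Theorems 1.1 and 1.2 of Georgiou, Mijatović and Wade [GMW]. Their assumptions (A0)–(A3) say that $X$ is a Markov chain which is a martingale satisfying (2), and their (A5) is the smoothness of $\sigma^2$. They also assume:

- (A4): $\langle u,\sigma^2(u)u\rangle$ and $\operatorname{tr}\sigma^2(u)$ are constant in $u$, and $\varepsilon$ decays polynomially in a critical case;
- (A6): $u$ is an eigenvector of $\sigma^2(u)$.

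These two conditions make $|Y|$ a multiple of a Bessel process and give a skew-product decomposition. The uniqueness proof in [GMW] constructs a stationary diffusion on the sphere using a Riemannian metric, and treats the polar and point-recurrent cases separately. In the second case it develops excursion theory without the strong Markov property. The convergence proof uses a separate radial invariance principle [GMW2] and Bessel local times.

Theorem 1 is also covered by older work.

- Bass and Pardoux [BP] treat coefficients that are homogeneous of degree zero. They study the hitting distributions of concentric spheres, using Krylov–Safonov estimates and the Krein–Rutman theorem.
- Cerutti, Escauriaza and Fabes [CEF] prove well-posedness for bounded, uniformly elliptic coefficients that are continuous off a countable set with at most one cluster point. The one-point case is usually credited to Caffarelli; see also Krylov [Kr] and Safonov [Sa].

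These results allow rougher coefficients than ours, and rest on the regularity theory of non-divergence equations with measurable coefficients. For convergence, Krylov and Liptser [KL] identify limits of continuous-time semimartingales when the limiting coefficients are discontinuous. They use a Krylov-type estimate to show that the limit spends no time on the discontinuity set.

### What is new

The main contribution is the proof. We reduce uniqueness at the origin to one Liouville lemma for the *adjoint* equation, Lemma 3 below. The reduction splits the path once, at its first visit to $0$, and is the same whether or not $0$ is polar.

No excursions, skew products, hitting distributions, spectral or ergodic theorems, or Krylov–Safonov theory are needed. The only PDE facts quoted are interior regularity and Harnack's inequality, both for smooth coefficients and away from the origin. A single convex test function controls the time spent near $0$, and yields existence and convergence together.

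As a by-product, Theorem 2 removes (A4), (A6) and the Markov assumption from the invariance principle of [GMW]. We do not recover that paper's explicit description of the excursions, which is not part of either theorem.

The individual devices are classical. Comparing positive solutions near an isolated singularity by scaling and Harnack's inequality goes back to Gilbarg and Serrin [GS], and was developed by Pinchover [Pi]. Step 1 of Lemma 3 is a smooth form of Kato's inequality, or of the relative entropy computation in [MMP]. The test function is the usual smoothing of $|x|$ from the proof of Tanaka's formula.

## 2. Textbook facts

Put
$$Lf=\tfrac12\sum_{i,j}a_{ij}\partial_i\partial_jf,\qquad L^*p=\tfrac12\sum_{i,j}\partial_i\partial_j(a_{ij}p).$$
The operator $L^*$ is used only on $\mathbb R^d_*$. A *solution from $x$* is a law on $C([0,\infty);\mathbb R^d)$ under which the coordinate process $Y$ starts at $x$ and
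$$f(Y_t)-\int_0^tLf(Y_s)\,ds$$
is a martingale for every $f\in C_c^\infty(\mathbb R^d)$.

Besides basic martingale and weak convergence theory, we use the following facts.

**(F1)** For any Borel square root $\sigma$, the solutions from $x$ are exactly the laws of weak solutions of (1) [KS, §5.4.B].

**(F2)** Suppose that, for every $x$, all solutions from $x$ have the same one-dimensional marginals. Then there is at most one solution from each $x$. If there is exactly one from each $x$, they form a strong Markov family [KS, Ch. 5, Proposition 4.27 and Theorem 4.20; SV, §6.2]. Both (F1) and (F2) hold for arbitrary bounded Borel coefficients.

**(F3)** An SDE with globally Lipschitz coefficients has a strong solution, which is unique in law. A process that solves the same equation, with the same starting point and Brownian motion, up to a stopping time agrees with that solution up to that time [KS, §5.2.B].

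**(F4)** A distributional solution of a homogeneous linear elliptic equation with smooth coefficients is a smooth function [Hö, Corollary 8.3.2].

**(F5)** (Harnack's inequality [GT, Corollary 8.21].) Let $\Omega$ be a bounded connected open set and let $F\subset\Omega$ be compact. Let $u\ge0$ be a smooth solution of
$$\operatorname{div}(\alpha\nabla u+\beta u)+\gamma u=0\quad\text{in }\Omega,$$
where $\alpha\ge\Lambda^{-1}I$ and $\|\alpha\|,|\beta|,|\gamma|\le\Lambda$. Then $\max_Fu\le H\min_Fu$, where $H$ depends only on $\Lambda$, $F$ and $\Omega$.

The equation $L^*u=\lambda u$ has the form in (F5) on every annulus $\{r<|x|<R\}$ with $0<r<R<\infty$. Indeed, take $\alpha=a/2$, $\beta_i=\frac12\sum_j\partial_ja_{ij}$ and $\gamma=-\lambda$.

## 3. A Liouville lemma

**Lemma 3.** *Let $\lambda>0$, and let $p,q\ge0$ be smooth integrable solutions of $L^*u=\lambda u$ on $\mathbb R^d_*$. If $\int p=\int q$, then $p=q$.*

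*Proof.* We may assume that the common integral is positive. Annuli are connected because $d\ge2$, so (F5) gives $p,q>0$ everywhere. Put $h=p/q$ and $S_r=\{|x|=r\}$.

*Step 1: a maximum principle.* We claim that
$$\min_{S_r}h\le h(x)\le\max_{S_r}h\qquad\text{whenever }|x|\ge r>0.\tag{3}$$
It suffices to prove the upper bound, since exchanging $p$ and $q$ then gives the lower bound.

Since $L^*q=\lambda q$, the product rule gives, for every $\phi\in C^2(\mathbb R^d_*)$,
$$(L^*-\lambda)(q\phi)=q\,A\phi,\qquad\text{where}\quad A\phi=L\phi+\sum_{i,j}\frac{\partial_i(a_{ij}q)}{q}\,\partial_j\phi .$$
In particular $Ah=0$. As $A$ has no zeroth-order term, every convex $\Phi\in C^2(0,\infty)$ satisfies
$$(L^*-\lambda)\big(q\,\Phi(h)\big)=\tfrac12\,q\,\Phi''(h)\,\langle a\nabla h,\nabla h\rangle\ge0.\tag{4}$$

Fix $k>\max_{S_r}h$ and take $\Phi(s)=(s-k)_+^3/s^2$. Then $\Phi''(s)=6k^2(s-k)_+/s^4\ge0$ and $0\le\Phi(s)\le s$. Define $w=q\,\Phi(h)$ on $\{|x|>r\}$, and $w=0$ elsewhere. Since $h<k$ near $S_r$, the function $w$ is $C^2$ and vanishes on a neighbourhood of $\{|x|\le r\}$. Moreover $0\le w\le p$, and $\lambda w\le L^*w$ by (4).

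Choose $\chi\in C_c^\infty(\mathbb R^d)$ with $0\le\chi\le1$ and $\chi(0)=1$, and put $\chi_R(x)=\chi(x/R)$. Integration by parts gives
$$\lambda\int w\chi_R\le\int (L^*w)\chi_R=\int w\,L\chi_R\le R^{-2}\|L\chi\|_\infty\int p .$$
Letting $R\to\infty$ gives $w=0$. Thus $h\le k$ on $\{|x|\ge r\}$, and (3) follows.

*Step 2: scaling.* Let $u\ge0$ be a smooth solution of $L^*u=\lambda u$ on $\mathbb R^d_*$, and let $0<r\le1$. By homogeneity of $a$, the function $u_r(y)=u(ry)$ solves $L^*u_r=\lambda r^2u_r$. On $\{\frac12<|y|<2\}$, the coefficients of this equation are bounded uniformly in $r$. So (F5) gives
$$\max_{S_r}u\le H\min_{S_r}u,\tag{5}$$
with $H$ independent of $u$ and of $r\in(0,1]$.

*Step 3: conclusion.* Let $\kappa=\inf h$. Then $u=p-\kappa q$ is a non-negative solution, and $u/q=h-\kappa$. Given $x,y\ne0$, take $r=\min(1,|x|,|y|)$. By (3), and by (5) applied to both $u$ and $q$,
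$$0\le h(x)-\kappa\le\max_{S_r}\frac uq\le H^2\min_{S_r}\frac uq\le H^2\big(h(y)-\kappa\big).$$
The infimum over $y$ of the right side is $0$. Hence $p=\kappa q$, and equality of the integrals gives $\kappa=1$. ∎

## 4. Uniqueness

For $\delta>0$ let $g_\delta(x)=(|x|^2+\delta^2)^{1/2}$. This function is $1$-Lipschitz, and its second and third derivatives are bounded. Its Hessian satisfies
$$\nabla^2g_\delta=g_\delta^{-1}I-g_\delta^{-3}xx^\top\ \ge\ \delta^2g_\delta^{-3}I\ \ge\ \frac1{3\delta}\mathbf 1_{\{|x|\le\delta\}}I.$$
Hence, for every symmetric non-negative definite matrix $M$,
$$\tfrac12\operatorname{tr}\big(M\nabla^2g_\delta(x)\big)\ge\frac{\operatorname{tr}M}{6\delta}\,\mathbf 1_{\{|x|\le\delta\}}.\tag{6}$$

**Lemma 4.** *Under any solution from any $x$, the set $\{t:Y_t=0\}$ almost surely has Lebesgue measure zero.*

*Proof.* Let $v_0=\inf\operatorname{tr}a>0$ and $v_1=\sup\operatorname{tr}a<\infty$. By (F1), Itô's formula and (6),
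$$\frac{v_0}{6\delta}\,E\int_0^t\mathbf 1_{\{|Y_s|\le\delta\}}\,ds\le E\,g_\delta(Y_t)-g_\delta(x)\le E|Y_t-x|\le\sqrt{v_1t}.$$
Multiply by $\delta$ and let $\delta\downarrow0$. ∎

**Proposition 5.** *There is at most one solution from each $x\in\mathbb R^d$.*

*Proof.* Let $P$ be a solution from $x$, and let $\tau=\inf\{t\ge0:Y_t=0\}\in[0,\infty]$.

*Before $\tau$.* We first show that the law of $(Y_{\cdot\wedge\tau},\tau)$ does not depend on $P$. This is trivial if $x=0$.

Otherwise, use (F1) with the symmetric square root $a^{1/2}$, which is smooth on $\mathbb R^d_*$ and homogeneous of degree zero. For $0<\eta<|x|$, multiplying $a^{1/2}$ by a smooth cutoff gives a globally Lipschitz function that agrees with it on $\{|y|\ge\eta\}$. By (F3), the law of $Y$ stopped at $\tau_\eta=\inf\{t:|Y_t|\le\eta\}$ does not depend on $P$. Since $\tau_\eta\uparrow\tau$ as $\eta\downarrow0$, the same is true of $Y_{\cdot\wedge\tau}$. Finally, $\tau$ is a function of this stopped path.

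*After $\tau$.* Fix $\lambda>0$ and define a measure on $\mathbb R^d$ by
$$\nu(B)=E\int_\tau^\infty e^{-\lambda t}\mathbf 1_B(Y_t)\,dt.$$
By Lemma 4, $\nu(\{0\})=0$. Therefore $\nu(\mathbb R^d_*)=\lambda^{-1}Ee^{-\lambda\tau}$, which does not depend on $P$.

For $f\in C_c^\infty(\mathbb R^d_*)$, the process
$$e^{-\lambda t}f(Y_t)+\int_0^te^{-\lambda s}(\lambda-L)f(Y_s)\,ds$$
is a bounded martingale. Equating its expectations at times $\tau$ and $\infty$ gives
$$\int(\lambda-L)f\,d\nu=f(0)\,Ee^{-\lambda\tau}=0.$$
Thus $L^*\nu=\lambda\nu$ on $\mathbb R^d_*$ in the sense of distributions. By (F4), $\nu$ has a smooth density there. This density is non-negative, and its integral is finite and does not depend on $P$. By Lemma 3, $\nu$ does not depend on $P$.

*Conclusion.* For bounded continuous $f$ and $\lambda>0$,
$$\int_0^\infty e^{-\lambda t}Ef(Y_t)\,dt=E\int_0^\tau e^{-\lambda t}f(Y_t)\,dt+\int f\,d\nu,$$
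and neither term on the right depends on $P$. The function $t\mapsto Ef(Y_t)$ is bounded and continuous, so it is determined by its Laplace transform. Hence all solutions from $x$ have the same one-dimensional marginals. As $x$ was arbitrary, (F2) completes the proof. ∎

## 5. Limit points of rescaled walks

We let the walk depend on $n$, so that the same statement also gives existence.

**Proposition 6.** *For each $n$, let $(X^n_m)_{m\ge0}$ be a martingale satisfying (2), with $K$, $v$ and $\varepsilon$ independent of $n$. Suppose that $X^n_0$ is non-random and $n^{-1/2}X_0^n\to x$. Put $Z^n_t=n^{-1/2}X^n_{\lfloor nt\rfloor}$. Then every subsequence of $(Z^n)$ has a further subsequence that converges in law, in the Skorokhod space, to a solution from $x$.*

*Proof.* We suppress the index $n$ on $X_m$, $\Delta_m$, $M_m$ and $\mathcal F_m$. Constants $C$ depend only on $d$, $K$ and $v$.

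*Step 1: tightness.* By the Burkholder and Cauchy–Schwarz inequalities, for $k<l$,
$$E|X_l-X_k|^4\le C\,E\Big(\sum_{m=k}^{l-1}|\Delta_m|^2\Big)^2\le C(l-k)^2.\tag{7}$$
Let $\bar Z^n$ interpolate $Z^n$ linearly between the times $m/n$. If $s$ and $t$ lie in one mesh interval, then
$$E|\bar Z^n_t-\bar Z^n_s|^4\le Kn^2|t-s|^4\le K|t-s|^2.$$
Splitting a general interval at its first and last mesh points and using (7) gives $E|\bar Z^n_t-\bar Z^n_s|^4\le C|t-s|^2$ for all $s,t$. By Kolmogorov's criterion, $(\bar Z^n)$ is tight in $C([0,\infty);\mathbb R^d)$. Also,
$$E\sup_{s\le t}|\bar Z^n_s-Z^n_s|^4\le n^{-2}\sum_{m\le nt}E|\Delta_m|^4\le K\,\frac{nt+1}{n^2}\longrightarrow0.$$
So, after passing to a further subsequence, $Z^n$ converges in law to a continuous process $Z$ with $Z_0=x$.

*Step 2: Taylor expansion.* Let $f$ be smooth with bounded derivatives of orders one, two and three. Put
$$\ell^n_u(f)=\tfrac12\operatorname{tr}\big(M_{\lfloor nu\rfloor}\nabla^2f(Z^n_u)\big),$$
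which is bounded uniformly in $n$ and $u$. Since $E[\Delta_m\mid\mathcal F_m]=0$ and $E[|\Delta_m|^3\mid\mathcal F_m]\le K^{3/4}$, Taylor's formula gives
$$E\big[f(Z^n_{(m+1)/n})-f(Z^n_{m/n})\,\big|\,\mathcal F_m\big]=\frac1n\,\ell^n_{m/n}(f)+O(n^{-3/2}),$$
where the implied constant depends only on $f$ and $K$.

Fix $s<t$ and sum over $\lfloor ns\rfloor\le m<\lfloor nt\rfloor$. Replacing the sum by an integral over $[s,t]$ costs $O(1/n)$. Hence, for any $\mathcal F_{\lfloor ns\rfloor}$-measurable random variables $G_n$ with $|G_n|\le1$,
$$E\Big[G_n\Big(f(Z^n_t)-f(Z^n_s)-\int_s^t\ell^n_u(f)\,du\Big)\Big]\longrightarrow0.\tag{8}$$

*Step 3: time near the origin.* Take $f=g_\delta$, $s=0$ and $G_n=1$ in (8). Using (6), the bound $\operatorname{tr}M_m\ge v$, the Lipschitz property of $g_\delta$, and (7), we get
$$\limsup_nE\int_0^t\mathbf 1_{\{|Z^n_u|\le\delta\}}\,du\le\frac{6\delta}v\limsup_nE|Z^n_t-Z^n_0|\le C\delta\sqrt t.\tag{9}$$

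This has two consequences. First, $Z^n_u$ converges in law to $Z_u$ for every $u$, because $Z$ is continuous. The portmanteau theorem and Fatou's lemma then give $E\int_0^t\mathbf 1_{\{|Z_u|<\delta\}}\,du\le C\delta\sqrt t$. So $Z$ almost surely spends zero time at the origin.

Second, $a(Z^n_u)=a(X_{\lfloor nu\rfloor})$ by homogeneity, so (2) gives
$$E\int_0^t\|M_{\lfloor nu\rfloor}-a(Z^n_u)\|\,du\le t\,\varepsilon(\delta\sqrt n)+\varepsilon(0)\,E\int_0^t\mathbf 1_{\{|Z^n_u|\le\delta\}}\,du.$$
Letting $n\to\infty$ and then $\delta\downarrow0$, we see from (9) that the left side tends to $0$. Therefore (8) remains true with $Lf(Z^n_u)$ in place of $\ell^n_u(f)$.

*Step 4: the martingale property.* Let $f\in C_c^\infty(\mathbb R^d)$, let $0\le s_1\le\dots\le s_k\le s<t$, and let $G:(\mathbb R^d)^k\to[-1,1]$ be continuous. On the Skorokhod space define the bounded measurable functional
$$\Psi(z)=G(z_{s_1},\dots,z_{s_k})\Big(f(z_t)-f(z_s)-\int_s^tLf(z_u)\,du\Big).$$
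Step 3 shows that $E\Psi(Z^n)\to0$.

Skorokhod convergence to a continuous path is locally uniform, and $Lf$ is bounded and continuous away from $0$. By dominated convergence, $\Psi$ is continuous at every continuous path that spends zero time at $0$. Almost every path of $Z$ is of this kind, so
$$E\Psi(Z)=\lim_nE\Psi(Z^n)=0.$$
As $G$ and the times were arbitrary, $f(Z_t)-\int_0^tLf(Z_u)\,du$ is a martingale in the natural filtration of $Z$. Thus the law of $Z$ is a solution from $x$. ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** Let $\xi_0,\xi_1,\dots$ be independent standard Gaussian vectors in $\mathbb R^d$, and define
$$X^n_0=\sqrt n\,x,\qquad X^n_{m+1}=X^n_m+a(X^n_m)^{1/2}\xi_m .$$
These martingales satisfy (2) with $\varepsilon=0$ and with $K,v$ independent of $n$. Proposition 6 therefore gives a solution $P_x$ from $x$, and Proposition 5 shows that it is the only one.

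By (F1), weak existence and uniqueness in law hold for (1), with the same law $P_x$ for every square root $\sigma$. The strong Markov property follows from (F2).

Finally, changing $\hat0$ changes $Lf$ only at the origin. By Lemma 4, this almost surely leaves $\int_0^tLf(Y_s)\,ds$ unchanged. So $P_x$ is also the unique solution for every other choice of $\hat 0$. ∎

**Proof of Theorem 2.** Apply Proposition 6 with $X^n=X$ and $x=0$. Every subsequence of the rescaled walks has a further subsequence converging in law to a solution from $0$. By Proposition 5, that solution is $P_0$. Hence the whole sequence converges to $P_0$. ∎
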